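# A short proof of convergence for consensus-based optimization with multiple global minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasier and Sun introduced a consensus-based dynamics for objectives with several global minimizers. They proved that it has a solution and that this solution concentrates exponentially fast near the minimizers. We give a short proof using Jensen's inequality, Itô's formula and Schauder's fixed point theorem. It needs no parabolic regularity theory and no geometry of the set of minimizers, which may be any compact set. It also gives existence for all parameter values and a faster decay rate.

## 1. The result

### The model

Let $f:\mathbb R^d\to\mathbb R$ have a nonempty compact set $S$ of global minimizers, and put $\delta(v)=\operatorname{dist}(v,S)$. As in [FS], assume that for some $\ell,L>0$ and $p\in[1,2]$,
$$
f(v)-\min f\ge \ell\,\delta(v)^p,\qquad |f(v)-f(w)|\le L(1+|v|+|w|)\,|v-w|. \tag{1}
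$$
Fix $\lambda,\sigma>0$ and $\vartheta\ge-\min f$. The tunable parameters are $\kappa,\beta,\alpha>0$; our $\beta$ is $1/\varkappa$ in [FS]. Set
$$
A(w,v)=\beta f(w)\,(f(v)+\vartheta)+|v-w|^2 .
$$
For a probability measure $\nu$, define the Gibbs measure and the consensus point by
$$
\mu_{\nu,v}(dw)=\frac{e^{-\alpha A(w,v)}\,\nu(dw)}{\int e^{-\alpha A(\cdot,v)}\,d\nu},\qquad m(\nu,v)=\int w\,\mu_{\nu,v}(dw).
$$
With $W$ a $d$-dimensional Brownian motion, the dynamics is
$$
dX_t=b_t\,dt+g_t\,dW_t,\qquad b_t=-\lambda(X_t-m_t),\qquad g_t=\sigma(|X_t-m_t|+\kappa), \tag{2}
$$
$$
m_t=m(\rho_t,X_t),\qquad \rho_t=\operatorname{Law}(X_t). \tag{3}
$$
Its Fokker–Planck equation is
$$
\partial_t\rho_t=\lambda\operatorname{div}\big((v-m(\rho_t,v))\rho_t\big)+\tfrac{\sigma^2}{2}\Delta\big((|v-m(\rho_t,v)|+\kappa)^2\rho_t\big). \tag{4}
$$
The initial law $\rho_0$ has a finite second moment. We study $V_t=\mathbb E\,\delta(X_t)^2$.

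### What was known

Consensus-based optimization was introduced in [PTTM] and analyzed, for a unique minimizer, in [CCTT] and [FKR]. Position-dependent consensus points were introduced in [BRW]. The result for (2)–(3) is the following.

**Theorem (Fornasier–Sun [FS, Theorem 1.1]).** *Assume (1). Let $S$ be a finite union of compact convex sets with smooth boundaries, let $\vartheta\ge\ell(\operatorname{diam}S)^p-\min f$, and let $\rho_0$ have a $C_b^2$ density and a finite fourth moment. For $\beta$ and $\alpha$ large, (2)–(3) has a strong solution up to any prescribed time, and its law solves (4) weakly.*

*Moreover, let $c=C_{\exp}\in(0,\lambda-2d\sigma^2)$ be the rate constant of [FS]. Given $\varepsilon>0$, put $T^*=\frac2c\log\frac{V_0\vee2\varepsilon}{2\varepsilon}$. For $\kappa$ small and $\beta,\alpha$ large,*
$$
V_t\le(V_0+c\varepsilon t)\,e^{-ct}\quad(0\le t\le T^*), \tag{5}
$$
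$$
V_{T^*}\le2\varepsilon. \tag{6}
$$

The proof in [FS] also uses the condition $S\subset\operatorname{supp}\rho_0$, which the statement leaves implicit: it bounds the mass near each minimizer from below by a multiple of the initial mass there. Section 6 shows that (5) can fail near $t=0$ without this condition. We prove every other assertion without it.

I know of no other proof of this theorem. The later papers [HKS] and [FHKM] treat multiple minimizers for different dynamics, which have a single consensus point. The papers [FS2] and [S] address the support condition for the classical model.

### What is new

**Theorem 1.** *Assume (1), with $S$ any nonempty compact set, $\vartheta\ge-\min f$, and $\rho_0$ of finite second moment. Let $T>0$.*

**(a)** *For all $\kappa,\beta,\alpha>0$, (2)–(3) has a strong solution on $[0,T]$, and its law solves (4) weakly.*

**(b)** *Suppose $\gamma:=2\lambda-d\sigma^2>0$, and let $\zeta>0$. For $\kappa\le\kappa_0$, $\beta\ge\beta_0(\kappa)$ and $\alpha\ge\alpha_0(\kappa,\beta)$, every solution satisfies*
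$$
V_t\le(V_0+\zeta)\,e^{-\gamma t}\qquad(0\le t\le T).
$$

**(c)** *If in addition $\rho_0$ has a density and $S\subset\operatorname{supp}\rho_0$, then (b) holds with the bound*
$$
V_t\le(V_0+\zeta t)\,e^{-\gamma t}\qquad(0\le t\le T).
$$

The positive thresholds $\kappa_0,\beta_0,\alpha_0$ may depend on $T$, $\zeta$ and the fixed data.

**Theorem 1 implies the Fornasier–Sun theorem**, with any rate $c\in(0,\gamma]$. Existence is (a). Put $x=V_0/(2\varepsilon)$. If $x\le1$, then $T^*=0$ and (5)–(6) are trivial. If $x>1$, take $T=T^*$.

- Part (c) with $\zeta=c\varepsilon$ gives (5).
- Part (b) with $\zeta=2\varepsilon(x^2-x)$ gives (6), because $e^{-cT^*}=x^{-2}$.
- Without the support condition, part (b) with $\zeta=c\varepsilon t_1$ still gives (5) on $[t_1,T^*]$, for any prescribed $t_1>0$.

As in [FS], uniqueness is not claimed.

### The idea

The consensus point at $v$ averages points that are almost nearest to $v$ in $S$. When two distant parts of $S$ almost tie, this average can be far from both. We measure near-ties by one function $D_h$, a second difference of the convex function $\frac12(|v|^2-\delta(v)^2)$. Convexity bounds the error of the consensus point by $D_h$. Itô's formula shows that the time integral of $\mathbb E D_h(X_t)$ is $O(h/\kappa^2)$, whatever $\alpha$ and $\beta$ are.

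| Task | In [FS] | Here |
|---|---|---|
| Existence | Truncation, a fixed point, the convergence estimates, a diagonal limit | One fixed point |
| Locating the consensus point | Coercivity on each zone, two quantitative Laplace principles | Jensen's inequality and convexity |
| Differentiating $V_t$ | Gauss map, regularized PDE, parabolic regularity, Green's identity on each zone | Freeze the nearest point |
| Near-ties | Three regions, an absolute continuity theorem, a contradiction argument | One use of Itô's formula |

Several ingredients are borrowed. The squared-distance functional and the use of a bump function to bound mass come from [FKR], and the fixed point approach from [CCTT]. Moving bumps are classical parabolic barriers [KS]. The convex function is Asplund's [A]. Bounding occupation times by applying Itô's formula to a convex function is the idea behind Tanaka's formula and Krylov's estimates [K]. No theorem from these works is used.

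## 2. Preliminaries

Translate so that $0\in S$; this only changes $L$. Replacing $(f,\vartheta)$ by $(f-\min f,\vartheta+\min f)$ changes $A$ by a function of $v$ alone, so it does not change $\mu_{\nu,v}$. We may therefore assume $\min f=0$ and $\vartheta\ge0$.

Write $\langle v\rangle=1+|v|$, and fix $R\ge1$ with $S\subset\overline B_R(0)$. Then
$$
\delta(v)\le\langle v\rangle,\qquad 0\le f(v)\le L\langle v\rangle^2,\qquad A(w,v)\ge|v-w|^2.
$$
Let $\pi(v)$ be a Borel choice of nearest point to $v$ in $S$, for example the lexicographically smallest.

**Constants.** The letter $C$ denotes constants depending only on $d,\lambda,\sigma,R$ and on upper bounds for $T$ and $\mathbb E|X_0|^2$. The letter $K$ denotes constants that may also depend on $f,\vartheta,\rho_0,\kappa,\beta$ and $\min(\alpha,1)$. In particular, $K$ is uniform in $\alpha\ge1$.

**Standard SDE facts** (see [M, Chapter 2]). An SDE whose coefficients are continuous and, uniformly in time, locally Lipschitz and of linear growth in space has a unique strong solution. If $dX=b\,dt+g\,dW$ with $|b_t|+|g_t|\le\Lambda\langle X_t\rangle$, then
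$$
\mathbb E\sup_{t\le T}|X_t|^2\le M,\qquad \mathbb E|X_t-X_s|^2\le M|t-s|, \tag{7}
$$
where $M$ depends only on $\Lambda,d,T$ and $\mathbb E|X_0|^2$.

**Continuity of $m$.** For $|v|,|v'|\le k$ we have $A(w,v)\ge(|w|-k)_+^2$, and $|A(w,v)-A(w,v')|$ is at most a constant times $\langle w\rangle^2|v-v'|$. So $(1,w)e^{-\alpha A(w,v)}$ is bounded and Lipschitz in $v\in\overline B_k(0)$, uniformly in $w$. Hence the numerator and the positive denominator of $m(\nu,v)$ are jointly continuous, with the weak topology on $\nu$. It follows that $m$ is jointly continuous, and locally Lipschitz in $v$ uniformly over weakly compact sets of measures.

**Lemma 2.** *If $\nu(U)>0$, then*
$$
|v-m(\nu,v)|^2\le\int A(\cdot,v)\,d\mu_{\nu,v}\le\sup_{w\in U}A(w,v)+\frac1\alpha\log\frac1{\nu(U)}.
$$

*Proof.* The first inequality follows from $A\ge|v-w|^2$ and Jensen's inequality. By Jensen again,
$$
e^{\alpha\int A\,d\mu_{\nu,v}}\le\int e^{\alpha A}\,d\mu_{\nu,v}=\Big(\int e^{-\alpha A}\,d\nu\Big)^{-1}\le\frac{e^{\alpha\sup_UA}}{\nu(U)}.\qquad\square
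$$

## 3. Mass of balls, and existence

A *flow* is a weakly continuous family $(\nu_t)_{t\in[0,T]}$ of probability measures. The *frozen equation* for $\nu$ is (2) with $m_t=m(\nu_t,X_t)$.

Let $\phi(x)=(1-|x|^2)_+^3$, a $C^2$ function. Given $r\in(0,1]$, $z\in\operatorname{supp}\rho_0$ and $u\in\mathbb R^d$, put
$$
H_t(\nu)=1-\log\int\phi\Big(\frac{x-z-tu}{r}\Big)\,\nu(dx)\in[1,\infty].
$$
Then $H_0(\rho_0)<\infty$ and $\nu(B_r(z+tu))\ge e^{-H_t(\nu)}$.

**Lemma 3.** *Let $|z|,|u|\le N$. There is a constant $K_*$, of type $K$ but depending also on $r$ and $N$, with the following property. Let $X$ solve the frozen equation for $\nu$, and let $\rho_t=\operatorname{Law}(X_t)$. Suppose that either $\nu=\rho$, or $H_t(\nu_t)\le e^{K_*t}H_0(\rho_0)$ on $[0,T]$. Then*
$$
H_t(\rho_t)\le e^{K_*t}H_0(\rho_0)\qquad(0\le t\le T).
$$

*Proof.* Let $b\in\mathbb R^d$, $g>0$, $|x|<1$ and $\omega=1-|x|^2$. We use the inequalities $6\omega^2|b||x|\le6g^2\omega|x|^2+\frac32\omega^3|b|^2/g^2$ and $2-y\ge-y^2/8$. They give
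$$
\begin{aligned}
b\cdot\nabla\phi+\tfrac12g^2\Delta\phi
&=-6\omega^2\,b\cdot x+g^2(12\omega|x|^2-3d\omega^2)\\
&\ge-\tfrac32\omega^3|b|^2/g^2+3g^2\omega\,\big(2-(d+2)\omega\big)\\
&\ge-(d+2)^2\big(|b|^2/g^2+g^2\big)\,\phi .
\end{aligned}
$$
The resulting inequality is trivial for $|x|\ge1$.

Put $Y_t=(X_t-z-tu)/r$. By Itô's formula, $y(t)=\mathbb E\phi(Y_t)$ is $C^1$ and
$$
y'(t)\ge-(d+2)^2\,\mathbb E\Big[\Big(\frac{|b_t-u|^2}{g_t^2}+\frac{g_t^2}{r^2}\Big)\phi(Y_t)\Big].
$$
Here $|b_t-u|/g_t\le\lambda/\sigma+N/(\sigma\kappa)$. When $\phi(Y_t)>0$, the point $X_t$ lies in $U=B_r(z+tu)$. Lemma 2 with this $U$ then bounds $g_t^2$ by a constant times $H_t(\nu_t)$. Thus, as long as $y>0$,
$$
\frac d{dt}H_t(\rho_t)=-\frac{y'(t)}{y(t)}\le K_*H_t(\nu_t).
$$
In either case of the lemma, integrating gives the stated bound. That bound also prevents $y$ from reaching $0$. $\square$

**Proof of Theorem 1(a).** Fix $z\in\operatorname{supp}\rho_0$, $u=0$ and $r=1$. Consider flows satisfying
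$$
H_t(\nu_t)\le e^{K_*t}H_0(\rho_0)\qquad(0\le t\le T). \tag{8}
$$
For all such flows, Lemma 2 with $U=B_1(z)$ gives $|v-m(\nu_t,v)|\le K\langle v\rangle$, with one constant $K$. So the frozen equation with $X_0\sim\rho_0$ has a unique strong solution, and (7) holds with one constant $M$. Let $\Phi(\nu)$ be the flow of its laws. By Lemma 3, $\Phi(\nu)$ also satisfies (8).

The norm $\|\nu\|=\sup\{\int\varphi\,d\nu:|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}$ on signed measures metrizes weak convergence of probability measures [D, §11.3]. Let $\mathcal K$ be the set of flows satisfying (8) and
$$
\int|x|^2\,d\nu_t\le M,\qquad \|\nu_t-\nu_s\|\le\sqrt{M|t-s|}.
$$
This set contains the constant flow $\rho_0$. It is convex and closed, since (8) is a lower bound on the integral of a bounded continuous function. By the Prokhorov and Arzelà–Ascoli theorems, it is compact for the norm $\sup_t\|\nu_t\|$. By (7), $\Phi(\mathcal K)\subset\mathcal K$.

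To see that $\Phi$ is continuous, let $\nu^n\to\nu$ in $\mathcal K$. Let $X^n,X$ be the frozen solutions with the same $X_0$ and $W$, and let $\tau$ be the first time that $|X^n|\vee|X|\ge k$. The Itô isometry, Grönwall's inequality and the continuity of $m$ give
$$
\sup_{t\le T}\mathbb E|X^n_{t\wedge\tau}-X_{t\wedge\tau}|^2\le\Lambda_k\sup_{t\le T,\,|v|\le k}|m(\nu^n_t,v)-m(\nu_t,v)|^2\longrightarrow0,
$$
with $\Lambda_k$ independent of $n$. Also $\mathbb P(\tau\le T)\le2M/k^2$ by (7). Letting $n\to\infty$ and then $k\to\infty$ shows $\Phi(\nu^n)\to\Phi(\nu)$.

By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a normed space has a fixed point. For a fixed point of $\Phi$, the frozen solution is a strong solution of (2)–(3). Itô's formula for smooth compactly supported test functions gives (4). $\square$

**Corollary 4.** *Fix $\kappa$ and $\beta$. The following bounds hold uniformly over $\alpha\ge1$ and over all solutions of (2)–(3).*

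1. *$\mathbb E|X_t-X_0|^2\le Kt$ on $[0,T]$.*
2. *For $r\in(0,1]$ and $t_0\in(0,T]$ there is $c_0>0$ such that $\rho_t(B_r(\xi))\ge c_0$ for all $\xi\in S$ and $t\in[t_0,T]$. If $S\subset\operatorname{supp}\rho_0$, then $t_0=0$ is allowed.*

*Proof.* Fix $z\in\operatorname{supp}\rho_0$ and use Lemma 3 with $\nu=\rho$. Taking $u=0$ and $r=1$ gives (8), hence linear growth and (7). This proves item 1.

For item 2 at a given pair $(\xi,t)$, take $u=(\xi-z)/t$, so that $|u|\le(R+|z|)/t_0$. If $S\subset\operatorname{supp}\rho_0$, take instead $z=\xi$ and $u=0$. Then $H_0(\rho_0)$ is a finite continuous function of $\xi$, so it is bounded on $S$. $\square$

## 4. Near-ties

The function
$$
\psi(v)=\tfrac12\big(|v|^2-\delta(v)^2\big)=\max_{\xi\in S}\big(\xi\cdot v-\tfrac12|\xi|^2\big)
$$
is convex and $R$-Lipschitz. With $e_1,\dots,e_d$ the standard basis, define for $h>0$
$$
D_h(v)=\frac1h\sum_{j=1}^d\big[\psi(v+he_j)+\psi(v-he_j)-2\psi(v)\big].
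$$
Then $0\le D_h\le2dR$, and $D_h$ is $(4dR/h)$-Lipschitz. By convexity, $D_h$ is nondecreasing in $h$. As $h\to0$, it tends to $0$ wherever $\psi$ is differentiable, hence almost everywhere.

The next lemma is the core of the proof.

**Lemma 5.** (i) *For all $v\in\mathbb R^d$ and $\xi\in S$,*
$$
|\xi-\pi(v)|\le D_h(v)+\frac d{2h}\big(|v-\xi|^2-\delta(v)^2\big).
$$
(ii) *If $dX=b\,dt+g\,dW$ with $g_t\ge\sigma\kappa$ and $\mathbb E\int_0^T(|b_t|+g_t^2)\,dt<\infty$, then*
$$
\int_0^T\mathbb E D_h(X_t)\,dt\le\frac{2dRh}{\sigma^2\kappa^2}\Big(\mathbb E|X_T-X_0|+\mathbb E\int_0^T|b_t|\,dt\Big).
$$

*Proof.* (i) The formula for $\psi$ as a maximum gives
$$
\begin{aligned}
\psi(v+x)&\ge\psi(v)+\xi\cdot x-\tfrac12\big(|v-\xi|^2-\delta(v)^2\big),\\
\psi(v-x)&\ge\psi(v)-\pi(v)\cdot x.
\end{aligned}
$$
Add these with $x=\pm he_j$, choosing the sign so that $(\xi-\pi(v))\cdot x\ge0$. Then sum over $j$ and divide by $h$.

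(ii) We use only that $\psi$ is convex and $R$-Lipschitz. Its mollifications share these properties and converge uniformly, so we may assume $\psi$ is smooth. Put
$$
\psi_j(v)=\int_{-1}^1(1-|s|)\,\psi(v+she_j)\,ds,\qquad \Psi=\sum_{j=1}^d\psi_j.
$$
Each $\psi_j$ is convex and $R$-Lipschitz. Convexity and integration by parts give
$$
\Delta\psi_j(v)\ge\partial_j^2\psi_j(v)=h^{-2}\big[\psi(v+he_j)+\psi(v-he_j)-2\psi(v)\big].
$$
Thus $\Delta\Psi\ge D_h/h$ and $|\nabla\Psi|\le dR$. Insert these bounds and $g_t\ge\sigma\kappa$ into Itô's formula
$$
\tfrac12\,\mathbb E\int_0^Tg_t^2\,\Delta\Psi(X_t)\,dt=\mathbb E\big[\Psi(X_T)-\Psi(X_0)\big]-\mathbb E\int_0^Tb_t\cdot\nabla\Psi(X_t)\,dt.\qquad\square
$$

We now average (i) against the Gibbs measure.

**Lemma 6.** *Let $h\in(0,1]$, $\eta=h^3/(24dR^2)$ and $\beta\ge2\ell^{-2}\eta^{-2p}$. If*
$$
\int A(\cdot,v)\,d\mu_{\nu,v}\le\delta(v)^2+\eta^2\langle v\rangle^2, \tag{9}
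$$
*then $|m(\nu,v)-\pi(v)|\le D_h(v)+h\langle v\rangle$.*

*Proof.* Write $\mu=\mu_{\nu,v}$ and $I=\int\delta\,d\mu$. We bound $I$ in two ways, each time using Jensen's inequality and (9).

- Since $A(w,v)\ge\beta\ell^2\delta(v)^p\delta(w)^p$, we have $\beta\ell^2(\delta(v)I)^p\le2\langle v\rangle^2$. Hence $\delta(v)I\le\eta^2\langle v\rangle^2$.
- Since $\delta(w)\le\delta(v)+|v-w|\le\delta(v)+\sqrt{A(w,v)}$, we have $I\le2\delta(v)+\eta\langle v\rangle$.

Use the first bound if $\delta(v)\ge\eta\langle v\rangle/2$, and the second otherwise. In both cases $I\le2\eta\langle v\rangle$.

Next, $|v-\pi(w)|^2\le|v-w|^2+2|v-\pi(w)|\,\delta(w)$ and $|v-\pi(w)|\le R\langle v\rangle$. So (9) gives
$$
\int|v-\pi(w)|^2\,\mu(dw)-\delta(v)^2\le\eta^2\langle v\rangle^2+2R\langle v\rangle I\le5R\eta\langle v\rangle^2.
$$
Let $Q=\int|\pi(w)-\pi(v)|\,\mu(dw)$, so that $Q\le2R$. Integrating Lemma 5(i) with $\xi=\pi(w)$, and using $\min(a,b)\le\sqrt{ab}$, we get
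$$
Q-D_h(v)\le\min\Big(2R,\ \frac{h^2\langle v\rangle^2}{8R}\Big)\le\frac h2\langle v\rangle.
$$
Finally, $|m(\nu,v)-\pi(v)|\le I+Q$ and $2\eta\le h/2$. $\square$

## 5. Decay

**Lemma 7.** *Let $\kappa\in(0,1]$, $h=\kappa^3$ and $k=\kappa^{1/8}$. Let $X$ satisfy (2) on $[0,T]$, where $m_t$ is any continuous adapted process with*
$$
|m_t-\pi(X_t)|\le D_h(X_t)+h\langle X_t\rangle. \tag{10}
$$
*Then for $0\le t\le T$,*
$$
e^{\gamma t}V_t\le V_0+C\min\Big(\sqrt\kappa,\ \ t\sqrt{k+\mathbb E D_k(X_0)}\Big).
$$

*Proof.* Put $Z_t=|m_t-\pi(X_t)|$. By (10), $Z_t\le C\langle X_t\rangle$, so (7) holds with $M=C$. In particular, $V$ is continuous.

Freeze the nearest point at time $t$. Since $\pi(X_t)\in S$, Itô's formula gives
$$
V_{t+\tau}\le\mathbb E|X_{t+\tau}-\pi(X_t)|^2=V_t+\int_t^{t+\tau}\mathbb E\big[2(X_s-\pi(X_t))\cdot b_s+d\,g_s^2\big]\,ds.
$$
By (7) and dominated convergence, the stochastic integral has mean zero and the last integrand is continuous in $s$. So the upper right derivative of $V$ satisfies
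$$
\begin{aligned}
\partial^+V_t&\le\mathbb E\big[-2\lambda\delta(X_t)^2+2\lambda\delta(X_t)Z_t+d\sigma^2(\delta(X_t)+Z_t+\kappa)^2\big]\\
&\le-\gamma V_t+C\,\mathbb E\big[\langle X_t\rangle(Z_t+\kappa)\big]\\
&\le-\gamma V_t+C\Big(\kappa+\sqrt{\mathbb E D_h(X_t)}\Big).
\end{aligned}
$$
The last step uses (10), the Cauchy–Schwarz inequality and $D_h^2\le2dR\,D_h$. The final expression is continuous in $t$. Integrating and using Cauchy–Schwarz again, we obtain for $t>0$
$$
e^{\gamma t}V_t\le V_0+Ct\big(\kappa+\sqrt{J_t}\big),\qquad J_t=\frac1t\int_0^t\mathbb E D_h(X_s)\,ds. \tag{11}
$$

Lemma 5(ii) gives $tJ_t\le Ch/\kappa^2=C\kappa$. With (11), this proves the first bound.

For the second bound it suffices to show $J_t\le\mathbb E D_k(X_0)+Ck$. If $t\ge k^4$, then $J_t\le C\kappa/k^4\le Ck$. If $t\le k^4$, then for $s\le t$ the monotonicity and Lipschitz properties of $D_h$, together with (7), give
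$$
\mathbb E D_h(X_s)\le\mathbb E D_k(X_s)\le\mathbb E D_k(X_0)+C\sqrt s/k\le\mathbb E D_k(X_0)+Ck.\qquad\square
$$

**Proof of Theorem 1(b) and (c).** Fix $\kappa\in(0,1]$ and $h=\kappa^3$. Let $\eta$ be as in Lemma 6, and fix $\beta\ge\beta_0:=2\ell^{-2}\eta^{-2p}$. Let $t_0$ be any time allowed in item 2 of Corollary 4.

*Choice of $\alpha$.* For $r\le1$ and $w\in B_r(\pi(v))$, we have $f(w)\le L(2R+2)r$ and $|v-w|\le\delta(v)+r$. Hence $A(w,v)\le\delta(v)^2+Kr\langle v\rangle^2$, with $K$ independent of $r$. Lemma 2 with $U=B_r(\pi(v))$ and Corollary 4 give
$$
\int A(\cdot,v)\,d\mu_{\rho_t,v}\le\delta(v)^2+Kr\langle v\rangle^2+\frac1\alpha\log\frac1{c_0}
$$
for all $v$, all $t\in[t_0,T]$ and all $\alpha\ge1$.

Choose $r$ with $Kr\le\eta^2/2$. This fixes $c_0$, which does not depend on $\alpha$. Then choose $\alpha_0\ge1$ with $\alpha_0^{-1}\log(1/c_0)\le\eta^2/2$. For $\alpha\ge\alpha_0$, (9) holds. By Lemma 6, every solution therefore satisfies (10) on $[t_0,T]$.

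*Part (c).* Take $t_0=0$. Lemma 7 gives
$$
e^{\gamma t}V_t\le V_0+Ct\sqrt{k+\mathbb E D_k(X_0)},\qquad k=\kappa^{1/8}.
$$
Since $\rho_0$ has a density, $\mathbb E D_k(X_0)\to0$ as $\kappa\to0$ by bounded convergence. The constant $C$ does not depend on $\kappa,\beta,\alpha$. So the coefficient of $t$ is at most $\zeta$ for all small $\kappa$.

*Part (b).* By item 1 of Corollary 4, we can choose $t_0\in(0,\min(\kappa,T))$, independently of $\alpha\ge1$, such that $\mathbb E|X_t-X_0|^2\le\kappa^2$ on $[0,t_0]$. On this interval $\sqrt{V_t}\le\sqrt{V_0}+\kappa$, so $e^{\gamma t}V_t\le V_0+C\kappa$. Also $\mathbb E|X_{t_0}|^2\le C$.

Now apply the first bound of Lemma 7, starting from time $t_0$. We get $e^{\gamma t}V_t\le V_0+C\sqrt\kappa$ on all of $[0,T]$. Choose $\kappa_0\le1$ with $C\sqrt{\kappa_0}\le\zeta$. $\square$

## 6. The support condition cannot be dropped from (5)

Let $d=1$, $\vartheta\ge0$ and $f(v)=\min\{v^2,\,1+(v-4)^2\}$. Then $S=\{0\}$, and (1) holds with $p=2$ and $\ell=1/17$. Let $\rho_0$ have a smooth density with support $[4-a,4]$, where $0<a\le1$. Take $\varepsilon=1$. Since $V_0\ge9$, we have $T^*>0$, and (5) would force
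$$
V'(0)\le-c(V_0-1)\le-8c.
$$
However, $m_0=m(\rho_0,X_0)$ lies in $[4-a,4]$. Itô's formula therefore gives
$$
V'(0)\ge2\lambda\,\mathbb E[X_0(m_0-X_0)]\ge-8\lambda a.
$$
If $a<c/\lambda$, then (5) fails for every choice of $\kappa,\beta,\alpha$.
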